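# Power Spectra of a Zero-Range Process on a Ring across the Condensation Transition: Absorbed Waves and $1/f^\alpha$ Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive large-system limits for the power spectrum of the number of particles in a macroscopic segment of a driven zero-range process with hop rate $1+b/n$. The formulae are rigorous and contain no fitted parameter. For $b>3$, a comb of ring resonances is present up to and including the critical density. It disappears once the excess mass reaches $L^{1/2+\varepsilon}$, where $L$ is the ring size. Two families of dips take its place, set by the lengths of the segment and of its complement. For $2<b<3$, the condensed phase shows neither peaks nor dips on this frequency scale. At lower frequencies it shows $1/f^{(5-b)/2}$ noise, whose amplitude and low-frequency crossover we compute.

## 1. Introduction

An explicit steady state says little about how a driven system fluctuates in time. The zero-range process (ZRP) [1, 2] is a good place to study this gap. Its steady state factorises and, for suitable rates, condenses: above a critical density, one site collects the excess particles. The rates that produce condensation here are not monotone, so the usual coupling methods do not apply.

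Angel and Zia [3] simulated the ZRP on a ring and measured the power spectrum of the occupation of a segment. They found sharp peaks governed by the ring size. They also found dips governed by the segment size, like those of the open exclusion process [4, 5]. A linear Langevin equation with two fitted constants described both in the homogeneous phase. They further observed that the peaks vanish at the onset of condensation, while the dips can persist when the interaction is strong. They left the spectrum of the condensed phase for later work.

Here we obtain the leading behaviour of this spectrum from the microscopic dynamics, on both sides of the transition. The main results are Theorems 2 and 3, on the condensed phase. Theorem 1, on the fluid, is of a known type [6, 7]. We prove it for non-monotone rates, at fixed particle number and including the critical point, in order to locate the loss of the peaks.

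Several earlier works supply parts of the picture. Gupta, Barma and Majumdar [8] argued, from simulations of the current, that density waves cannot cross a condensate. Godrèche and Luck [9] described the relocation of a condensate as an exchange of mass between two clusters. On a *fixed* number of sites, the diffusion limit of cluster masses is proved in [10] and the hopping of the driven condensate in [11]. Hopping on growing rings is treated in [12] for symmetric dynamics. Power-law correlations and $1/f$ noise for one particle in a logarithmic potential are also known [13, 14]. We know of no earlier derivation of the segment spectrum in the condensed phase, where the clusters communicate through a critical fluid of diverging length.

Section 2 defines the model and Section 3 states the results. The proofs are in Section 4. Section 5 compares the results with [3], and Section 6 lists what remains open.

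## 2. Model specification and conventions

There are $N$ particles on a ring of $L$ sites, with $n_x$ on site $x$. In continuous time, a particle moves from $x$ to $x+1$ at rate $u(n_x)$, where
$$u(0)=0,\qquad u(n)=1+b/n\quad(n\ge1),\qquad b>2,\quad b\ne3 .$$
Let $J_x(t)$ count these jumps up to time $t$.

For $0<z\le1$, let $p_z(n)\propto z^n/[u(1)\cdots u(n)]$, with mean $\rho(z)$ and variance $\chi$. Put $v=z/\chi$. Under $p_z$,
$$\langle u(n)f(n)\rangle=z\langle f(n+1)\rangle .\tag{1}$$
The steady state is the product of these laws, conditioned on $\sum_xn_x=N$. At $z=1$ we write $p=p_1$, and [2]
$$p(n)\sim\kappa n^{-b},\qquad \kappa=(b-1)\Gamma(b),\qquad \rho_c=\frac1{b-2}.$$
The critical variance is infinite for $b<3$. For $b>3$,
$$v_c=\frac1{\chi_c}=\frac{(b-2)^2(b-3)}{(b-1)^2}.$$

Put $M=N-\rho_cL$ and $\beta=\min(2,b-1)$. We let $L\to\infty$ in one of two ways.

- **Fluid:** $N=\rho(z)L+O(\sqrt L)$, with either $z<1$, or $z=1$ and $b>3$.
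- **Condensed:** $L^{1/\beta+\varepsilon}\le M=O(L)$ for some fixed $\varepsilon>0$. This includes every fixed density above $\rho_c$.

The observable is $X_t=\sum_{x=0}^{\ell-1}n_x(t)$ in the steady state, with $\ell/L\to a\in(0,1)$. Its power spectrum $I(\omega)$ is the Fourier transform of its autocovariance. We work with the equivalent quantity
$$V(t)=\langle(X_t-X_0)^2\rangle=\frac2\pi\int_0^\infty(1-\cos\omega t)\,I(\omega)\,d\omega .\tag{2}$$
The spectrum measured from records of length $T$, at $\omega=2\pi j/T\neq0$, is
$$\frac1T\Big\langle\Big|\int_0^Te^{-i\omega t}X_t\,dt\Big|^2\Big\rangle=-\int_0^T\Big(1-\frac tT\Big)V(t)\cos\omega t\,dt .\tag{3}$$

Suppose that a rescaled $V$ converges pointwise to a continuous limit. Then the convergence is locally uniform, and the rescaled measures $I(\omega)\,d\omega$ converge vaguely on $\omega\ne0$. Both facts follow from the continuity theorem for infinitely divisible laws, since $e^{-V}$ is the characteristic function of such a law. We write $I\simeq\cdots$ for this convergence. It also gives the limit of (3) when $T$ is a fixed multiple of the time scale in question.

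The notation $f\ll g$ means $f/g\to0$. Constants $c,C>0$ do not depend on $L$, and $\|f\|=\langle f^2\rangle^{1/2}$.

## 3. Results

**Fluid phase —** All the weight at frequencies of order $1/L$ lies in the ring resonances.

**Theorem 1.** *In the fluid case, for fixed $s>0$,*
$$V(sL)/L\to2\chi\min\{a,\ 1-a,\ \operatorname{dist}(vs,\mathbb Z)\}.$$
*Thus, on the scale $\omega\sim1/L$,*
$$I(\omega)\simeq2\pi\chi L\sum_{j\ne0}\frac{\sin^2\pi ja}{(\pi j)^2}\,\delta\Big(\omega-\frac{2\pi jv}L\Big).\tag{4}$$

**Condensed phase, $b>3$ —** The comb is replaced by a continuous spectrum.

**Theorem 2.** *In the condensed case with $b>3$, for fixed $s>0$,*
$$V(sL)/L\to2\chi_c\big[(1-a)\min(a,v_cs)+a\min(1-a,v_cs)\big].$$
*Thus, on the scale $\omega\sim1/L$,*
$$I(\omega)\simeq\frac4{\omega^2}\Big[(1-a)\sin^2\frac{\omega\ell}{2v_c}+a\sin^2\frac{\omega(L-\ell)}{2v_c}\Big].\tag{5}$$

**Condensed phase, $2<b<3$ —** Here there are three frequency ranges. The lowest involves the operator
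$$\mathcal A=\frac{d^2}{dy^2}-b\Big(\frac1y-\frac1{1-y}\Big)\frac d{dy}\quad\text{on }L^2(\mu),\qquad \mu(dy)=\frac{dy}{[y(1-y)]^b},\quad 0<y<1 .\tag{6}$$
We shall see that it has a unique self-adjoint realisation, with eigenvalues $-\lambda_j<0$ and orthonormal eigenfunctions $\psi_j$. Define
$$B=\frac{\Gamma(b+1)^2}{\Gamma(2b+2)},\qquad h(y)=\frac1B\int_0^y[w(1-w)]^b\,dw,\qquad c_j=\int\big(y-h(y)\big)\psi_j\,d\mu .$$

**Theorem 3.** *Consider the condensed case with $2<b<3$, and put $\alpha=(3-b)/2$.*

*(i) If $1\ll t\ll L^{2/(b-1)}$, then $V(t)\sim2t$. Thus $I(\omega)\simeq2/\omega^2$ on these scales, which include $\omega\sim1/L$.*

*(ii) If $L^{2/(b-1)}\ll t\ll M^2$, then*
$$V(t)\sim C_b\,a(1-a)\,L\,t^{\alpha},\qquad C_b=\frac{8\sqrt\pi\,\Gamma\big(\frac{b+1}2\big)^2}{(3-b)\,\Gamma\big(\frac b2\big)} .$$
*Thus, on these scales,*
$$I(\omega)\simeq C_b\,\Gamma(1+\alpha)\sin\frac{\pi\alpha}2\;a(1-a)\,L\,|\omega|^{-(5-b)/2}.\tag{7}$$

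*(iii) For fixed $s>0$,*
$$V(sM^2)\sim2\kappa\,a(1-a)\,LM^{3-b}\Big[\frac sB+\sum_jc_j^2\big(1-e^{-\lambda_js}\big)\Big].$$
*Thus, on the scale $\Omega=\omega M^2\sim1$,*
$$I(\omega)\simeq2\kappa\,a(1-a)\,LM^{5-b}\Big[\frac1{B\Omega^2}+\sum_j\frac{\lambda_jc_j^2}{\lambda_j^2+\Omega^2}\Big].\tag{8}$$

In each theorem, the formula for $I$ is the inversion of (2). It therefore suffices to prove the statements about $V$.

## 4. Theoretical understanding

A toy picture suggests the answers. Think of a belt that moves at speed $v$ and carries white noise of strength $\chi$. Then $V(t)$ is $\chi$ times the length of belt that lies in the segment at exactly one of the times $0$ and $t$. On a closed belt this length is periodic, which gives (4). If one point erases the noise and prints fresh noise, nothing returns. That point lies outside the segment with probability $1-a$ and inside with probability $a$, which gives (5).

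For $b<3$ the belt does not move, and rare clusters take over. A cluster of about $\sqrt t$ particles is present with probability of order $Lt^{(1-b)/2}$. It changes by its own size in time $t$, so $V$ should be of order $Lt^{(3-b)/2}$. The rest of this section gives the proofs.

**Standard facts —** An *open arc* is a row of sites with the same hopping rule. Its first site is fed by a Poisson stream of rate $z$, and its last site ejects particles. The product of the laws $p_z$ is stationary, and time reversal gives the mirror image. By Burke's theorem [15], every current of the stationary arc is a Poisson process of rate $z$, and every sub-arc is itself a stationary open arc. Time reversal also mirrors the stationary ring.

For a Poisson process $J$ of rate one,
$$P\Big(\sup_{s\le t}|J(s)-s|\ge\lambda\Big)\le2e^{-c\lambda^2/(t+\lambda)}.\tag{9}$$

Let $S_k$ be a sum of $k$ independent variables of law $p$. Then $S_k-\rho_ck=O(k^{1/\beta})$ in probability. Suppose $k\to\infty$, with $d\ge k^{1/2+\varepsilon}$ if $b>3$ and $d\gg k^{1/(b-1)}$ if $b<3$. Then, uniformly [16, 17],
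$$P(S_k=\rho_ck+d)\sim\kappa\,k\,d^{-b}.\tag{10}$$
The variables conditioned on this event are within $o(1)$, in total variation, of the following *one-cluster law* [18]. Choose a site uniformly, fill the others independently with law $p$, and put the remainder on the chosen site.

We also need a bound of Fuk–Nagaev type. For fixed $\delta>0$, $k\le L$ and $\delta d\ge1$,
$$P\big(S_k\ge\rho_ck+d,\ \max_x n_x\le\delta d\big)\le C_\delta\,(Ld^{-\beta})^{1/\delta}.\tag{11}$$
To see this, put $\xi=n-\rho_c$ and $y=\delta d$. We have $\langle\xi;\xi\le y\rangle\le0$ and $\langle\xi^2;\xi\le y\rangle\le Cy^{2-\beta}$. Hence $\langle e^{\theta\xi};\xi\le y\rangle\le1+Cy^{-\beta}e^{\theta y}$ for $\theta>0$. Apply Markov's inequality with $e^{\theta y}=y^\beta/L$. If this number is at most one, (11) is trivial.

**Cutting the lattice —** To *cut* at a site is to let it emit at rate one whatever its content, which may then become negative. Let $Q$ be the law of the process cut at one or two sites. Let $P$ be the true law with the same initial distribution.

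If the uncut sites of the ring start independently with law $p$, then under $Q$ the pieces between the cuts are stationary open arcs. In particular, all currents are Poisson processes.

**Lemma 1.** *Let $\tau\le t$ be a stopping time before which each cut site holds at least $k\ge1$ particles. For any $\Phi\ge0$ determined by the history up to $\tau$,*
$$\langle\Phi\rangle_P\le e^{b^2t/k^2}\langle\Phi^2\rangle_Q^{1/2}.$$
*If $t\ll k^2$, the two laws of this history differ by $o(1)$ in total variation.*

*Proof.* The likelihood ratio $\Lambda=dP/dQ$ is the product, over the cut sites $y$, of
$$\exp\Big[\int_0^\tau\log u\big(n_y(s-)\big)\,dJ_y-\int_0^\tau\big(u(n_y)-1\big)\,ds\Big].$$
So $\Lambda^2$ is the likelihood ratio for emission rates $u^2$, multiplied by $\exp\sum_y\int_0^\tau(u-1)^2ds$. Since $0\le u-1\le b/k$, we get $\langle\Lambda^2\rangle_Q\le e^{2b^2t/k^2}$. Both claims follow from the Cauchy–Schwarz inequality. ∎

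**Increments in the condensed phase —** Put
$$\bar X=X-\rho_c\ell,\qquad D=\min(\bar X,M-\bar X),\qquad\theta_d=Ld^{1-b}.$$
A *switch* is the event that one of $\bar X_0,\bar X_t$ is at most $M/4$ and the other is at least $3M/4$. Let $\sigma(t)$ be its probability.

**Lemma 2.** *In the condensed case, the following hold for any fixed $K\ge1$.*

*(a) If $1\le t\le M^2L^{-\varepsilon}$, then $\langle(X_t-X_0)^4\rangle\le Ct^2$.*

*(b) If $b<3$, $L^{1/(b-1)}\le d\le M/2$, $t=O(d^2)$ and $\lambda\le d$, then*
$$P\big(\max(D_0,D_t)\ge d,\ |X_t-X_0|\ge\lambda\big)\le C\theta_d\,e^{-c\lambda^2/(t+\lambda)}+C\theta_d^K .$$

*(c) If $b<3$ and $t=O(M^2)$, then $\sigma(t)\le C\theta_Me^{-cM^2/t}+CL^{-K}$.*

*Proof.* (a) We have $LM^{-\beta}\le L^{-\varepsilon}$. By (10) and (11), for small enough $\delta$, some site holds at least $\delta M$ particles, except with probability $O(L^{-K})$. When $n_y\ge\delta M$, (10) bounds the steady-state weight by
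$$CL^{-1}\prod_{x\ne y}p(n_x).\tag{12}$$

Cut at $y$ and take $\lambda\le M$. Consider the currents into and out of $y$, and into and out of the segment. Stop at time $t$, or earlier if one of them departs from its mean under $Q$ by $\delta\lambda/8$. Before this time $n_y\ge\delta M/2$. Moreover, $|X_t-X_0|\ge\lambda$ forces such a departure. Lemma 1, (9) and summation over $y$ give
$$P(|X_t-X_0|\ge\lambda)\le Ce^{-c\lambda^2/(t+\lambda)}+CL^{-K}.$$
Integrate this with $K$ large. For $M<\lambda\le N=O(L)$, use the bound at $\lambda=M$.

(b) By time reversal and exchange of the segment with its complement, we may assume $d\le\bar X_0\le M/2$. As in (a), the complement contains a site $y$ with $n_y\ge\delta M/2$, except with probability $O(L^{-K})$. This error is $O(\theta_d^K)$ because $\theta_d\ge c/L$.

The weight is again bounded by (12). Under this product measure, (11) gives weight $O(\theta_d^K)$ to the event that $\bar X_0\ge d$ and no site of the segment reaches $\delta d$. The events $n_x\ge\delta d$, summed over $x$, have weight $O(\theta_d)$, and they leave the other sites independent. Cut at both $x$ and $y$ and argue as in (a), now monitoring the currents at both sites.

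(c) Consider a switch and look at time $t/2$. Either one half of the time interval contains a switch, or $D_{t/2}\ge M/4$ and $X$ moves by at least $M/4$ in one half. By (b), with any exponent $K'$,
$$\sigma(t)\le2\sigma(t/2)+C\theta_Me^{-cM^2/(t+M)}+C\theta_M^{K'} .$$
Iterate until the time is at most one. At that stage a switch needs $M/2$ jumps of bounded rate, which has probability $O(e^{-cM})$. The first error terms sum to at most $C\theta_Me^{-cM^2/t}+Cte^{-cM}$. The second sum to $O(t\theta_M^{K'})$, which is $O(L^{-K})$ for large $K'$ because $\theta_M\le L^{-\varepsilon}$. ∎

Let $V^{\rm o}_k(t)$ be the mean square increment of the content of a stationary open arc with $k$ sites and $z=1$.

**Lemma 3.** *In the condensed case, for $1\le t\le M^2L^{-\varepsilon}$,*
$$V(t)=(1-a)V^{\rm o}_\ell(t)+aV^{\rm o}_{L-\ell}(t)+o(t).$$

*Proof.* Replace the steady state by the one-cluster law, and cut at the chosen site $y$. Under $Q$, (9) shows that $n_y$ stays above $M/2$ until time $t$ with probability tending to one. By Lemma 1, the two path laws differ by $o(1)$ in total variation.

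Under $Q$, if $y$ is outside the segment, the segment is an open arc. If $y$ is inside, the complement is an open arc, and its increment is $-(X_t-X_0)$. Under both laws the increment has fourth moment $O(t^2)$, by Lemma 2(a) and by Burke's theorem respectively. The second moments therefore differ by $o(t)$. ∎

**Transport of fluctuations —** Write $N_{\mathcal I}$ for the content of an interval $\mathcal I$. Shifts of intervals are rounded to integers.

**Lemma 4.** *In a sufficiently long stationary open arc with $\chi<\infty$, for $|\mathcal I|=O(L)$ and $t=O(L)$,*
$$\|N_{\mathcal I+vt}(t)-N_{\mathcal I}(0)\|=o(\sqrt L).$$

*Proof.* The sites are independent at a fixed time, so we may approximate the indicator of $\mathcal I/L$ in mean square by a smooth, compactly supported $\phi$. Put
$$Z_s=\sum_x\phi\Big(\frac{x-vs}L\Big)\big(n_x(s)-\rho\big),\qquad W(n)=u(n)-z-v(n-\rho).$$
Dynkin's formula gives
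$$Z_t-Z_0=\frac1L\int_0^t\sum_x\phi'\Big(\frac{x-vs}L\Big)W\big(n_x(s)\big)\,ds+O(1)\tag{13}$$
in $L^2$. The error comprises the martingale and the second-order Taylor terms. For any centred function $W$, the first term on the right has norm at most $C\sqrt L\,\|W\|$. We may therefore approximate $W$ in $L^2(p_z)$.

For finitely supported $G$ with $\langle G\rangle=0$, let $W_G(n)=u(n)G(n-1)-zG(n)$. By (1),
$$\langle W_Gf\rangle=z\big\langle G(n)[f(n+1)-f(n)]\big\rangle .$$
Only affine functions are thus orthogonal to every $W_G$. By (1) and $v\chi=z$, the function $W$ is orthogonal to $1$ and $n$. So it suffices to treat $W_G$.

Divide time into blocks of length $T_0\approx\sqrt L$, and freeze the coefficients $\phi'$ at values $\gamma_x$ in each block. This changes (13) by $O(1)$. Next we use an exchange device in the spirit of [19], which needs no spectral gap. For fixed $q$, write
$$W_G(n_x)=\frac1q\sum_{k=1}^q\big(u(n_{x+k})-z\big)G(n_x)+\frac1q\sum_{k=1}^qR_{x,k},$$
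$$R_{x,k}=u(n_x)G(n_x-1)-u(n_{x+k})G(n_x).$$
The products in the first sum are orthogonal for distinct pairs $(x,k)$. Their contribution to (13) has norm at most $C_G\sqrt{L/q}$.

For the second sum, let $\eta$ denote the configuration and $e_x$ one particle at $x$. By (1),
$$\langle R_{x,k}f\rangle=z\big\langle G(n_x)[f(\eta+e_x)-f(\eta+e_{x+k})]\big\rangle .$$
If $\mathcal L$ is the generator, then
$$\mathcal E(f):=-\langle f\mathcal Lf\rangle\ge\frac z2\sum_x\|f(\eta+e_x)-f(\eta+e_{x+1})\|^2 .$$
By telescoping, $F=q^{-1}\sum_{x,k}\gamma_xR_{x,k}$ satisfies $|\langle Ff\rangle|\le C_{G,q}\sqrt{L\,\mathcal E(f)}$ for all $f$.

Take $f=(T_0^{-1}-\mathcal L)^{-1}F$. Then $\|f\|^2/T_0+\mathcal E(f)=\langle Ff\rangle\le C_{G,q}^2L$. Also
$$\int_0^{T_0}F\,ds=\frac1{T_0}\int_0^{T_0}f\,ds+f(\eta_0)-f(\eta_{T_0})+\text{a martingale of variance }2T_0\mathcal E(f).$$
The left side therefore has norm $O(\sqrt{LT_0})$. There are $O(\sqrt L)$ blocks, so the contribution to (13) is $O(L^{1/4})$. Let $L\to\infty$ and then $q\to\infty$. ∎

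*Proof of Theorem 2.* Extend an open arc of $k$ sites upstream and apply Lemma 4. Up to $o(\sqrt L)$, its increment is the difference between the initial contents of two intervals of length $k$, a distance $v_ct$ apart. Hence $V^{\rm o}_k(t)=2\chi_c\min(k,v_ct)+o(L)$. Insert this in Lemma 3. ∎

*Proof of Theorem 1.* First let $|\mathcal I|,t\le\delta L$, with $\delta$ small. Construct the dynamics by thinning Poisson clocks of rate $1+b$. Influence advances by at most one site per clock ring. Except with probability $e^{-cL}$, the difference in Lemma 4 is then determined by the clocks and the initial state in a window of at most $L/2$ sites.

By the local central limit theorem, the steady state on this window has bounded density relative to the product of the $p_z$. Since $N=O(L)$, the exceptional event is negligible. So Lemma 4 also holds on the ring. Adding finitely many intervals and time steps gives
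$$X_t=N_{[0,\ell)-vt}(0)+o(\sqrt L)\quad\text{in }L^2,\qquad t=O(L).$$

If $\sum_x\gamma_x=0$, exchangeability gives
$$\Big\|\sum_x\gamma_xn_x\Big\|^2=\tfrac12\|n_0-n_1\|^2\sum_x\gamma_x^2 .$$
The prefactor tends to $\chi$, by the local limit theorem and dominated convergence. The symmetric difference of the two arcs contains $2L\min\{a,1-a,\operatorname{dist}(vs,\mathbb Z)\}+o(L)$ sites, which proves the theorem. ∎

**Screening by clusters —** From now on $2<b<3$.

*Proof of Theorem 3(i).* Consider an open arc whose length is of order $L$. Choose $m$ with $\sqrt t\ll m\ll L^{1/(b-1)}$. With probability tending to one, some site initially holds at least $m$ particles. Let $x$ be the last such site. This choice leaves the upstream sites independent with law $p$.

Cut at $x$. Both currents at $x$ are then Poisson, so $n_x$ stays above $m/2$ until time $t$ with probability tending to one. By Lemma 1, the cut changes the law by $o(1)$.

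After the cut, the output of the arc is independent of its input. Without the cut, both are Poisson variables of mean $t$, with centred fourth moments $O(t^2)$. Their covariance is therefore $o(t)$, and $V^{\rm o}_k(t)=2t+o(t)$. Lemma 3 finishes the proof. ∎

**Two clusters —** We prove parts (ii) and (iii) of Theorem 3 together.

- In (iii), set $m=M$ and $E=(0,1)$, with $\mu$ and $\mathcal A$ as in (6).
- In (ii), set $m=\sqrt t$ and $E=(0,\infty)$, with $\mu(dy)=y^{-b}dy$ and $\mathcal A=d^2/dy^2-(b/y)\,d/dy$.

In both cases $\theta_m\to0$. Let $Y_s=\bar X_{sm^2}/m$. Let $\mathcal P_s$ be the semigroup of the ring in these time units, and $\mathcal P_s^*$ its adjoint. Define
$$\Theta=\kappa\,a(1-a)\,\theta_m,\qquad(f,f')_L=\langle ff'\rangle/\Theta,$$
with associated norm $\|\cdot\|_L$. A function $g$ on $E$ is identified with the observable $g(Y)$.

Three applications of (10) give, for $k/m$ in a compact subset of $E$,
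$$P(\bar X=k)=\frac{P(S_\ell=\rho_c\ell+k)\,P(S_{L-\ell}=N-\rho_c\ell-k)}{P(S_L=N)}\sim\frac{\kappa\,a(1-a)L}{[k(1-k/M)]^{b}}.\tag{14}$$
Hence $\|\phi\|_L\to\|\phi\|_\mu$ for continuous $\phi$ of compact support in $E$.

We shall use one elementary fact. Let $[\bar X]_d$ be $\bar X$ clipped to the interval $[d,M-d]$. Then
$$\big|[\bar X_t]_d-[\bar X_0]_d\big|\ge\lambda>0\ \Longrightarrow\ \text{a switch occurs, or }\max(D_0,D_t)\ge\frac{d+\lambda}4 .\tag{15}$$
Indeed, if there is no switch, then either one value lies in $(M/4,3M/4)$, or both lie on the same side of that interval. The conclusion is immediate in each case.

*Step 1: short times.* Let $g$ be smooth, with $g'$ compactly supported in $E$, and extend it by constants. We claim that, as $\delta\to0$,
$$\limsup_L\|\mathcal P_\delta g-g-\delta\mathcal Ag\|_L=o(\delta),\tag{16}$$
$$\limsup_L\Big|\Theta^{-1}\big\langle(g(Y_\delta)-g(Y_0))^2\big\rangle-2\delta\int g'^2d\mu\Big|=o(\delta).\tag{17}$$
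By mirror symmetry, (16) then also holds for $\mathcal P^*_\delta$.

Take compact intervals $\operatorname{supp}g'\subset E_1\subset E_2\subset E$, each in the interior of the next. If $Y_0\notin E_1$ and $g(Y_\delta)\ne g(Y_0)$, then $X$ has moved by at least $cm$. By (15) and Lemma 2(b, c), this event has probability at most $\Theta\,(Ce^{-c/\delta}+o(1))$. By Jensen's inequality, such starting points are negligible in (16) and (17).

Now condition on $\bar X_0=k$, with $k/m$ converging in $E_1$. The segment and its complement are independent, and each has the one-cluster law up to $o(1)$. Call the cluster sites $x$ and $x'$, respectively, and cut at both.

Under $Q$, the content of any sub-arc that avoids the cuts is within $o(m)$ of its mean, in probability, at each fixed time. This holds because $m\gg L^{1/(b-1)}$. The content changes by the difference of two Poisson currents, and over a time $\zeta m^2$ these fluctuate by only $O(\sqrt\zeta\,m)$. Using a finite grid of times and letting $\zeta\to0$, we see that the estimate is uniform for times $r\le\delta m^2$. Therefore, uniformly and in probability,
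$$n_x=\bar X+o(m),\qquad n_{x'}=M-\bar X+o(m),\qquad X_r-X_0=J_{x'}(r)-J_x(r)+o(m).\tag{18}$$

By Lemma 1, (18) also holds for the true dynamics until $n_x$ or $n_{x'}$ falls below $cm$. For small $c$ it therefore holds until $Y$ leaves $E_2$.

Under the true dynamics, $J_{x'}-J_x$ has drift $b/n_{x'}-b/n_x$. Its martingale part has unit jumps and variance rate $2+o(1)$. By the martingale central limit theorem [20], $Y$ converges to the diffusion generated by $\mathcal A$, up to the exit from $E_2$. By Markov's inequality, the errors in (18) remain small when we condition on the whole initial configuration, apart from a vanishing fraction of configurations. So the convergence also holds under this conditioning.

The diffusion started at $y\in E_1$ leaves $E_2$ before time $\delta$ with probability $O(e^{-c/\delta})$. By Itô's formula, the stopped increment of $g$ has mean $\delta\mathcal Ag(y)+O(\delta^2)$ and mean square $2\delta g'(y)^2+O(\delta^2)$. Bounded convergence and (14) now give (16) and (17).

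*Step 2: finite times.* Step 1 does not say what follows the dissolution of a cluster. A uniqueness argument makes that information unnecessary.

Write $\mu(y)$ for the density of $\mu$. Conjugation by $\sqrt\mu$ turns $-\mathcal A$ into $-d^2/dy^2+U$, where $U=(\sqrt\mu)''/\sqrt\mu>0$. At distance $y$ from a finite end, $U\sim b(b+2)/(4y^2)$, which exceeds the limit-point threshold $3/(4y^2)$. In case (ii), $U$ is bounded at infinity. Hence $\mathcal A$ is essentially self-adjoint on $C_c^\infty(E)$ [21, Theorems X.7, X.8, X.10]. In case (iii), its spectrum is discrete and negative.

We follow the Trotter–Kato argument [20]. Fix $\phi\in C_c^\infty(E)$ and $\zeta>0$. Since $C_c^\infty(E)$ is a core, we can approximate $e^{r\mathcal A}\phi$ in graph norm on a fine grid of times and interpolate linearly. This gives a path $\phi_r$ in a finite-dimensional subspace of $C_c^\infty(E)$ with
$$\phi_0=\phi,\qquad\|\phi_s-e^{s\mathcal A}\phi\|_\mu\le\zeta,\qquad\|\partial_r\phi_r-\mathcal A\phi_r\|_\mu\le\zeta .$$
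The operator $\mathcal P_\delta$ is a contraction. With $\delta=s/n$,
$$\|\mathcal P_s\phi-\phi_s\|_L\le\sum_{i<n}\|\mathcal P_\delta\phi_{i\delta}-\phi_{(i+1)\delta}\|_L .$$
Let $L\to\infty$ and then $n\to\infty$. By (16), the upper limit is at most $\zeta s$. As $\zeta$ is arbitrary,
$$(\phi,\mathcal P_s\phi)_L\to(\phi,e^{s\mathcal A}\phi)_\mu .\tag{19}$$

For $g$ as in Step 1, splitting the increment into $n$ pieces gives
$$\frac{\langle(g(Y_s)-g(Y_0))^2\rangle}\Theta=n\frac{\langle(g(Y_\delta)-g(Y_0))^2\rangle}\Theta-2\sum_{j=1}^{n-1}(n-j)\big(\mathcal P^*_\delta g-g,\ \mathcal P_{(j-1)\delta}(\mathcal P_\delta g-g)\big)_L .$$
Apply (16), (17) and (19) with $\phi=\mathcal Ag$, letting $L\to\infty$ before $n\to\infty$. The left side tends to
$$\Psi_g(s)=2s\int g'^2d\mu-2\int_0^s(s-r)\,(\mathcal Ag,e^{r\mathcal A}\mathcal Ag)_\mu\,dr .\tag{20}$$

*Step 3: removing the cut-offs.* For small $\zeta$, choose $g$ with $|g'|\le C$ and $g=0$ on $y\le\zeta$, as follows.

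- In (iii), $g(y)=y$ on $[2\zeta,1-2\zeta]$, and $g=1$ on $y\ge1-\zeta$.
- In (ii), $g(y)=y$ on $[2\zeta,1/\zeta]$, and $g$ is constant on $y\ge2/\zeta$.

We must show that the discarded parts of $X$ are small on the scale $m^2\theta_m=Lm^{3-b}$.

For $y\ge L^{1/(b-1)}$, compare $S_\ell-\rho_c\ell$ with $\hat S=\sum_x\min(n_x-\rho_c,y)$. The former is at least $\hat S$, with equality unless some $n_x-\rho_c$ exceeds $y$. Hence
$$\big\langle(S_\ell-\rho_c\ell)^2;\ S_\ell-\rho_c\ell\le y\big\rangle\le\langle\hat S^2\rangle+Cy^2\theta_y\le CLy^{3-b}.$$
On $\bar X\le M/2$, the exact formula in (14) and (10) bound the law of $X$ by $C$ times that of $S_\ell$. The remainder $(\bar X-mg(Y))\mathbf 1\{Y\le2\zeta\}$ therefore has mean square at most $C\zeta^{3-b}m^2\theta_m$. The same holds at the other end, with the complement in place of the segment. In (iii) there is no further remainder.

In (ii), apart from these two remainders,
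$$\bar X=m\,g\Big(\frac{\bar X}m\Big)-m\,g\Big(\frac{M-\bar X}m\Big)+H,$$
where $H$ is a Lipschitz function of $[\bar X]_d$ with $d=m/\zeta$. By (15) and Lemma 2(b) with $K=3$,
$$\langle(H_t-H_0)^2\rangle\le C\int_0^M\lambda\Big[\theta_de^{-c\lambda^2/(t+\lambda)}+\theta_{d+\lambda}^3+\sigma(t)\Big]d\lambda\le\big(C\zeta^{b-1}+o(1)\big)\,m^2\theta_m .$$
The last step uses Lemma 2(c) and $m\ll M$. The two $g$ terms can both change only in a switch, so the cross term of their increments is $o(m^2\theta_m)$. By symmetry between the segment and its complement, they have the same limit (20).

By the triangle inequality in $L^2$, we conclude that
$$\frac{V(sM^2)}{M^2\Theta}\to\lim_{\zeta\to0}\Psi_g(s)\quad\text{in (iii)},\qquad\frac{V(t)}{t\,\Theta}\to2\lim_{\zeta\to0}\Psi_g(1)\quad\text{in (ii)},\tag{21}$$
provided that the limits in $\zeta$ exist.

*Step 4: evaluation.* In (iii), put $f=g-h$. Since $\mathcal Ah=0$, both $f$ and $\mathcal Af=\mathcal Ag$ belong to $L^2(\mu)$. So $f$ is in the domain of $\mathcal A$. Because $h'\mu=1/B$ and $f$ vanishes at both ends,
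$$\int g'^2d\mu=\frac1B+\int f'^2d\mu .$$
Integration by parts and the spectral theorem turn (20) into
$$\Psi_g(s)=\frac{2s}B+2\big(f,(1-e^{s\mathcal A})f\big)_\mu .$$
As $b<3$, we have $f\to y-h(y)$ in $L^2(\mu)$. This proves (iii).

In (ii), $g$ itself is in the domain of $\mathcal A$. Let $\nu=(b+1)/2$ and let $\mathsf J_\nu$ be the Bessel function. The Hankel transform
$$\hat g(k)=\int_0^\infty g(y)\,y^{1-\nu}\mathsf J_\nu(ky)\,dy=\frac1k\int_0^\infty g'(y)\,y^{1-\nu}\mathsf J_{\nu-1}(ky)\,dy$$
is unitary from $L^2(\mu)$ to $L^2(k\,dk)$, and it maps $\mathcal A$ to $-k^2$. Thus
$$\Psi_g(1)=2\int_0^\infty(1-e^{-k^2})\,\hat g(k)^2\,k\,dk .$$
Since $b>2$, the function $y^{1-\nu}\mathsf J_{\nu-1}(y)$ is absolutely integrable. Its integral is $2^{1-\nu}\sqrt\pi/\Gamma(b/2)$. So $|\hat g(k)|\le Ck^{\nu-3}$, and $\hat g(k)$ tends to that integral times $k^{\nu-3}$. Dominated convergence gives
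$$\lim_{\zeta\to0}\Psi_g(1)=\frac{2^{2-b}\pi}{\Gamma(b/2)^2}\int_0^\infty(1-e^{-k^2})k^{b-4}dk=\frac{2^{2-b}\,\pi\,\Gamma\big(\frac{b-1}2\big)}{(3-b)\,\Gamma(b/2)^2}.$$
By the duplication formula for $\Gamma$, multiplying by $2\kappa$ gives $C_b$. With (21), this proves (ii). ∎

## 5. Comparison with the Langevin theory and earlier simulations

All simulation findings mentioned here are those reported in [3].

**Velocity and amplitude —** Theorem 1 places the peaks at the unrenormalised velocity $v=dz/d\rho$, as the fits in [3] suggested. It also fixes their integrated weights. A continuum Langevin equation with noise strength $A$ and diffusion constant $D_{\rm eff}$ reproduces these weights only if $A=2\chi D_{\rm eff}$.

**Density —** A translation-invariant equation linearised about $\rho_c$ would keep the peaks in the condensed phase. Theorem 2 shows that they are absent. For $b>3$, they are present when $M=O(\sqrt L)$ and gone when $M\ge L^{1/2+\varepsilon}$. The static threshold for condensation, of order $\sqrt{L\log L}$ [22], lies between these two scales. This accounts for the observed coincidence of the two events.

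**Parameter $b$ —** The dips persist in the condensed phase for $b>3$, with spacing $2\pi v_c/\ell$. For the value $b=4$ used in [3], $v_c=4/9$. The spacing shrinks to zero as $b\downarrow3$, and Theorem 3(i) excludes dips on this scale for $b<3$. This agrees with the report that the dips survive condensation at larger $b$. Their reported fading at very high density is not a feature of the limit (5), which does not depend on $M$.

**Segment size —** The second term of (5) is a further prediction: dips with spacing $2\pi v_c/(L-\ell)$. The proof of Lemma 3 shows that this term comes from records in which the condensate lies inside the segment. A run during which the condensate stays in one place should show only one of the two terms.

**Low frequencies —** The first term of (8) is the high-frequency tail that a condensate would produce by hopping to a uniformly chosen site at rate $\kappa LM^{-1-b}/B$. At fixed density this rate is proportional to $L^{-b}$, as predicted in [9]. The sum of Lorentzians is the correction due to the finite duration of the mass exchange between two clusters.

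## 6. Conclusion

We have obtained parameter-free limits for the segment spectrum on both sides of the condensation transition. A large cluster emits an almost Poisson stream whatever it receives, and so it opens the ring. For $b>3$, this removes the ring resonances and leaves two families of dips. For $2<b<3$, clusters also screen the two ends of the segment from each other. Their slow growth and decay then produce the noise described by (7) and (8).

Several questions are not settled here. Our limits do not resolve the widths of the fluid peaks, so they do not determine $D_{\rm eff}$. For constant rates the diffusivity is known to grow like $t^{1/3}$ [23], which suggests that no single value of $D_{\rm eff}$ fits all scales. We have not treated $b=3$ or the onset window between the fluid and condensed cases. Also open here are the crossover at $t\sim L^{2/(b-1)}$, frequencies far below $M^{-2}$, and frequencies far below $1/L$ when $b>3$. In that last range, the noise of large clusters has to be separated from a fluid that carries most of the variance.

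## References

1. F. Spitzer, *Adv. Math.* **5** (1970) 246.
2. M. R. Evans and T. Hanney, *J. Phys. A* **38** (2005) R195.
3. A. G. Angel and R. K. P. Zia, *Power spectra in a zero-range process on a ring: total occupation number in a segment*, arXiv:0811.1977.
4. D. A. Adams, R. K. P. Zia and B. Schmittmann, *Phys. Rev. Lett.* **99** (2007) 020601.
5. J. de Gier, T. M. Garoni and Z. Zhou, arXiv:1001.2081.
6. P. A. Ferrari and L. R. G. Fontes, *Ann. Probab.* **22** (1994) 820.
7. P. Gonçalves, *J. Stat. Phys.* **138** (2010) 645.
8. S. Gupta, M. Barma and S. N. Majumdar, *Phys. Rev. E* **76** (2007) 060101; arXiv:0710.0755.
9. C. Godrèche and J. M. Luck, *J. Phys. A* **38** (2005) 7215.
10. J. Beltrán, M. Jara and C. Landim, arXiv:1505.00980; see also J. Beltrán, K. Choi and C. Landim, arXiv:2601.02935.
11. C. Landim, *Commun. Math. Phys.* **330** (2014) 1.
12. I. Armendáriz, S. Grosskinsky and M. Loulakis, arXiv:1507.03797.
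13. S. Marksteiner, K. Ellinger and P. Zoller, *Phys. Rev. A* **53** (1996) 3409.
14. A. Dechant, E. Lutz, D. A. Kessler and E. Barkai, arXiv:1202.6250; N. Leibovich and E. Barkai, arXiv:1506.04926.
15. F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979), Chapter 2.
16. R. A. Doney, *Bull. London Math. Soc.* **33** (2001) 100.
17. D. Denisov, A. B. Dieker and V. Shneer, *Ann. Probab.* **36** (2008) 1946.
18. I. Armendáriz and M. Loulakis, *Stoch. Proc. Appl.* **121** (2011) 1138; arXiv:0912.1516.
19. P. Gonçalves, M. Jara and M. Simon, *J. Stat. Phys.* **166** (2017) 90.
20. S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence* (Wiley, 1986), Chapters 1 and 7.
21. M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975).
22. I. Armendáriz, S. Grosskinsky and M. Loulakis, *Stoch. Proc. Appl.* **123** (2013) 3466; arXiv:0912.1793.
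23. M. Balázs and J. Komjáthy, *J. Stat. Phys.* **133** (2008) 59; arXiv:0804.1397.
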